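\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\bD}{\mathbb D}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}

\title{The class of skew-linear matroids is large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A matroid is \emph{skew-linear} if it is representable over a skew field. We prove that a rank-$r$ sparse paving matroid is skew-linear whenever any two of its circuit-hyperplanes share at most $r-4$ elements. Hence the number of skew-linear matroids on $[n]$ is $2^{2^n/n^{\Theta(1)}}$, as is the number of all matroids. These matroids satisfy Ingleton's inequality and every other inequality that can be proved by the common information method.
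\end{abstract}

\maketitle

\section{Introduction}

A matroid is \emph{skew-linear} if it is the column matroid of a matrix over a skew field. The inequality of Ingleton~\cite{Ing71},
\begin{multline*}
r(A \cup B) + r(A \cup C) + r(A \cup D) + r(B \cup C) + r(B \cup D) \\
\ge r(A) + r(B) + r(A \cup B \cup C) + r(A \cup B \cup D) + r(C \cup D),
\end{multline*}
is proved by taking sums and intersections of subspaces, so it holds in all skew-linear matroids. So does every inequality obtained in this way, which is known as the \emph{common information} method (see~\cite{BBFP21}). Examples are the inequalities of Kinser~\cite{Kin11} and all linear rank inequalities in at most five variables~\cite{DFZ09}.

Nelson~\cite{Nel18} showed that, for $n \ge 12$, at most $2^{n^3/4}$ matroids on $[n]$ are representable over a commutative field. In contrast, the logarithm of the number of all matroids on $[n]$ is $\Theta\big(\frac1n\binom{n}{\lfloor n/2\rfloor}\big)$~\cite{BPvdP15}. Nelson and van der Pol~\cite{NvdP18} call a class \emph{large} if it has at least $2^{2^n/\mathrm{poly}(n)}$ members on $[n]$, and they proved that the matroids satisfying Ingleton's inequality form a large class. One might expect this to reflect the weakness of a single inequality, and to disappear once all the consequences of intersecting subspaces are imposed. We show that the class stays large even if we demand an actual representation by vectors.

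\begin{theorem}\label{main}
There is a skew field $\bD$ of characteristic zero such that, for all $0<r<n$, the number of rank-$r$ matroids on $[n]$ that are representable over $\bD$ is at least
\[
2^{\frac{1-o(1)}{n^3}\binom{n}{r}},
\]
where the term $o(1)$ depends only on $n$.
\end{theorem}

In particular, the number $k_n$ of skew-linear matroids on $[n]$ satisfies
\[
n - \tfrac92 \log n - O(1) \le \log\log k_n \le n - \tfrac32 \log n + O(1),
\]
where the upper bound is the one for all matroids. For commutative fields the corresponding quantity is at most $3\log n$. On this scale, commutativity accounts for nearly all of the gap between representable and arbitrary matroids. Moreover, every class defined by common information inequalities is large, however many of them are imposed.

We follow the terminology of~\cite{Oxl11}. Recall that for $0<r<n$, a family of $r$-subsets of $[n]$ is the set of circuit-hyperplanes of a rank-$r$ \emph{sparse paving} matroid exactly when any two members share at most $r-2$ elements; the remaining $r$-sets are then the bases. We call a family $\cX$ of equicardinal sets \emph{distant} if $|X - Y| \ge 4$ for all distinct $X,Y \in \cX$. We write $\log$ for $\log_2$.

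We obtain Theorem~\ref{main} from a representation theorem.

\begin{theorem}\label{distant}
If any two circuit-hyperplanes of a rank-$r$ sparse paving matroid $M$ share at most $r-4$ elements, then $M$ is representable over a skew field of characteristic zero.
\end{theorem}

The V\'amos matroid shows that $r-4$ cannot be replaced by $r-2$. The closest earlier statement is~\cite[Lemma~2.1]{NvdP18}, which gives a real representation under a Hall-type condition on the intersections of the nonbases. That condition permits at most $r$ nonbases. The von Staudt constructions studied in~\cite{KPY23} encode equations over a skew field in a matroid, at the price of new elements for each equation. Theorem~\ref{distant} imposes up to $2^n/\mathrm{poly}(n)$ equations on only $n$ vectors, and creates no other dependence among them.

To prove it, we associate a $2 \times 2$ matrix $S_X$ with each $r$-set $X$ of columns of a generic noncommutative matrix. The main step shows that, as $X$ runs over a distant family, the entries of the $S_X$ satisfy no rational relation. This would be impossible over a commutative field, as there are far more entries than variables. Separately, we construct matrices that also satisfy no rational relation, but all differ from one matrix $U$ by a matrix of rank one. Amalgamating the two skew fields identifies the two families, and $U$ then provides the representation.

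We use Cohn's theory of free fields and coproducts~\cite{Coh95}, a form of a freeness criterion of Mai, Speicher and Yin~\cite{MSY23}, and the isotropic position of Barthe~\cite{Bar98} and Forster~\cite{For02}. The last of these was applied to dimension bounds for subspace arrangements by Dvir and Hu~\cite{DH16}.

\section{Free elements of skew fields}

From now on every skew field contains $\bR$ in its centre, every homomorphism and derivation is $\bR$-linear, $\bR$ acts centrally on every bimodule, and $\otimes$ is taken over $\bR$. Unless we say otherwise, subspaces and dimensions are real. For a skew field $D$, we write $D^k$ for the right $D$-space of columns and $D^{1\times k}$ for the left $D$-space of rows.

A homomorphism $R \to D$ to a skew field is a \emph{universal localisation} if the following holds: each homomorphism from $R$ that inverts all the matrices over $R$ that become invertible over $D$ factors uniquely through $D$. A matrix over the free algebra $\bR\langle x_1,\dotsc,x_g\rangle$ is \emph{linear} if its entries have degree at most one. We need three results of Cohn; see Sections~4.5, 5.3 and~5.4 and Corollary~6.3.6 of~\cite{Coh95}.

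\begin{enumerate}[(C1)]
\item The algebra $\bR\langle x_1,\dotsc,x_g\rangle$ embeds by a universal localisation in a skew field that it generates, the \emph{free field} on $x_1,\dotsc,x_g$. The square matrices that are invertible over the free field are called \emph{full}.
\item If a linear $q \times q$ matrix $L$ is not full, then there are invertible real matrices $P$ and $Q$ such that $PLQ$ has an $a \times b$ zero submatrix with $a+b>q$.
\item If $D_1$ and $D_2$ are skew fields with a common skew subfield $D_0$, then the ring coproduct of $D_1$ and $D_2$ over $D_0$ embeds by a universal localisation in a skew field that it generates, their \emph{field coproduct}.
\end{enumerate}

Elements $f_1,\dotsc,f_g$ of a skew field $D$ are \emph{free} if the map $x_i \mapsto f_i$ extends to an embedding of the free field in $D$. After taking its direct sum with an identity matrix, any square matrix over the free algebra can be made linear by elementary row and column operations (Higman's trick). So by (C1), the $f_i$ are free if and only if $L(f)$ is invertible for every full linear matrix $L$. By (C2), a square matrix whose entries are distinct variables is full.

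A \emph{derivation} from $D$ to a $D$-bimodule $\Omega$ is a linear map $\partial$ with $\partial(ab) = (\partial a)b + a(\partial b)$. We apply derivations to matrices entrywise. A map $\partial$ is a derivation exactly when $a \mapsto (a,\partial a)$ is a homomorphism to the ring $D \oplus \Omega$ in which $\Omega^2=0$, and a matrix over this ring is invertible whenever its image over $D$ is. The universal properties in (C1) and (C3) therefore give two further facts.

\begin{enumerate}[(D1)]
\item A derivation of a free field can be prescribed arbitrarily on the variables.
\item If $D$ is the field coproduct of $D_1$ and $D_2$ over $D_0$, then derivations from $D_1$ and $D_2$ to a $D$-bimodule that agree on $D_0$ have a common extension to $D$.
\end{enumerate}

Our first lemma says that free elements satisfy few linear relations with coefficients in a given subspace.

\begin{lemma}\label{relations}
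Let $f_1,\dotsc,f_g$ be free elements of a skew field $D$, and let $\Xi$ be a nonzero finite-dimensional subspace of $D$. Then the space of tuples $(\xi_0,\dotsc,\xi_g) \in \Xi^{g+1}$ satisfying
\[
\xi_0 + f_1\xi_1 + \dotsb + f_g\xi_g = 0
\]
has dimension less than $\dim \Xi$. The same holds with the $f_i$ on the right.
\end{lemma}
\begin{proof}
Let $\Xi$ be a counterexample of least dimension $q$, and let $\xi \in D^q$ list a basis of $\Xi$. The tuples in question correspond to the linear row vectors $\ell$ with $\ell(f)\xi = 0$. Let $L$ be a $q\times q$ matrix whose rows are such vectors and are independent over $\bR$. Since $L(f)\xi=0$, the matrix $L$ is not full.

By (C2), after real row operations and a change of basis in $\Xi$, some $a$ rows of $L$ are supported on the first $q-b$ columns, where $q-b<a \le q$. These rows are nonzero, so $q-b \ge 1$. The span of the first $q-b$ entries of $\xi$ is then a smaller counterexample, a contradiction. The second statement is symmetric.
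\end{proof}

Call elements $\omega_1,\dotsc,\omega_g$ of a $D$-bimodule $\Omega$ \emph{independent} if they freely generate a sub-bimodule. That is, the map $(D\otimes D)^g \to \Omega$ that sends $a \otimes b$ in the $i$th summand to $a\omega_i b$ is injective. The next lemma is a version of a criterion in~\cite{MSY23}; we include the short proof.

\begin{lemma}\label{jacobian}
Let $\partial$ be a derivation of a skew field $D$, and let $f_1,\dotsc,f_g \in D$. If $\partial f_1,\dotsc,\partial f_g$ are independent, then $f_1,\dotsc,f_g$ are free.
\end{lemma}
\begin{proof}
Suppose not, and let $L = L_0 + \sum_i L_ix_i$ be a full linear $q\times q$ matrix, with $q$ minimal, such that $L(f)$ is singular. Choose a nonzero row $w$ and a nonzero column $v$ with $wL(f)=0$ and $L(f)v=0$. After real row and column operations, we may assume that $w = (w_1,\dotsc,w_a,0,\dotsc,0)$ and $v = (v_1,\dotsc,v_b,0,\dotsc,0)^T$, where $w_1,\dotsc,w_a$ are linearly independent over $\bR$, as are $v_1,\dotsc,v_b$.

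Applying $\partial$ to $L(f)v=0$ and multiplying by $w$ gives $w\,\partial(L(f))\,v=0$. By independence, $\sum_{\alpha,\beta}(L_i)_{\alpha\beta}\, w_\alpha \otimes v_\beta = 0$ for each $i \ge 1$, so the top left $a \times b$ block of each such $L_i$ is zero. The first $a$ rows of the equation $L(f)v=0$ now show that this block of $L_0$ is zero too.

The first $b$ columns of $L$ are independent over the free field, so they contain a full $b \times b$ submatrix $L'$. This submatrix avoids the first $a$ rows, so $b<q$. But $L'(f)$ annihilates $(v_1,\dotsc,v_b)^T$, contradicting the choice of $q$.
\end{proof}

We will verify independence by the following observation. The \emph{rank} of a tensor is the least number of simple tensors that sum to it.

\begin{lemma}\label{tensors}
Let $(L_X)_{X \in \cX}$ and $(R_X)_{X\in \cX}$ be finite families of subspaces of real vector spaces $\cV'$ and $\cV$ respectively. Let $T_X \in L_X \otimes R_X$ be tensors whose ranks sum to $t \ge 1$. Then there are nonzero finite-dimensional subspaces $Z' \subseteq \cV'$ and $Z \subseteq \cV$ such that
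\[
\sum_X \dim (Z' \cap L_X) \ge t, \qquad \sum_X \dim(Z \cap R_X) \ge t,
\]
and $\rk \big(\sum_X T_X\big) \ge \dim Z' + \dim Z - t$.
\end{lemma}
\begin{proof}
Write each $T_X$ as a shortest sum of simple tensors in $L_X \otimes R_X$. For each $X$, the left factors are linearly independent, as are the right factors. Let $Z'$ be spanned by all $t$ left factors and $Z$ by all $t$ right factors; this gives the first two inequalities. The matrix of $\sum_X T_X$ is the product of a $(\dim Z') \times t$ matrix of rank $\dim Z'$ and a $t \times (\dim Z)$ matrix of rank $\dim Z$, so the third follows from Sylvester's rank inequality.
\end{proof}

Geometrically, the next lemma says that any number of lines in projective $3$-space can have free coordinates and still have a common transversal.

\begin{lemma}\label{transversal}
For every finite set $\cX$, there are a skew field $D$ and $2\times 2$ matrices $U$ and $S_X$ $(X \in \cX)$ over $D$ such that each $S_X - U$ has rank one, while the $4|\cX|$ entries of the matrices $S_X$ are free.
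\end{lemma}
\begin{proof}
Let $D$ be the free field on the four entries of $U$ and further variables $a_X,b_X,h_X$ for $X \in \cX$. Put
\[
S_X = U + K_X, \qquad\text{where}\qquad K_X = \begin{pmatrix}1\\ a_X\end{pmatrix} h_X \begin{pmatrix}1 & b_X\end{pmatrix}.
\]
By (D1) there is a derivation $\partial$ of $D$ that sends the variables to independent elements of a bimodule. For a $2\times2$ matrix $N$ over this bimodule, let $T \mapsto T(N)$ be the linear map on $D^{1\times2}\otimes D^2$ given by $(w\otimes v)(N) = wNv$. By Lemma~\ref{jacobian}, it suffices to show that if $\sum_X T_X(\partial S_X)=0$, then every $T_X$ is zero. As $U$ and the various $K_X$ involve disjoint sets of variables, this equation implies that
\[
\textstyle\sum_X T_X = 0 \qquad\text{and}\qquad T_X(\partial K_X) = 0 \text{ for each } X.
\]

Let $w_X = (-a_X,1)$, $v_X = (-b_X,1)^T$ and $e = (1,0)$. The product rule gives
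\begin{align*}
w_X(\partial K_X)v_X &= 0, & e(\partial K_X)v_X &= h_X(\partial b_X),\\
w_X(\partial K_X)e^T &= (\partial a_X)h_X, & e(\partial K_X)e^T &= \partial h_X.
\end{align*}
The three nonzero elements here are independent. Since $D^{1\times 2} = Dw_X \oplus De$ and $D^2 = v_XD \oplus e^TD$, it follows that $T_X \in Dw_X \otimes v_XD$.

Let $Z$ be a nonzero finite-dimensional subspace of $D^2$. The coordinates of its vectors span a subspace $\Xi \subseteq D$ of dimension at most $2\dim Z$. Each $c \in Z \cap v_XD$ satisfies $c_1 + b_Xc_2 = 0$ and is determined by $c_2$. These relations thus span a space of dimension $\sum_X\dim(Z \cap v_XD)$, and Lemma~\ref{relations} gives
\[
\textstyle\sum_X \dim(Z \cap v_XD) < 2 \dim Z.
\]
Symmetrically, $\sum_X \dim(Z' \cap Dw_X) < 2\dim Z'$ for each nonzero finite-dimensional $Z' \subseteq D^{1\times2}$. If some $T_X$ were nonzero, then in Lemma~\ref{tensors} we would have $t < \dim Z' + \dim Z$, and so $\sum_X T_X \ne 0$, a contradiction.
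\end{proof}

\section{Subspaces indexed by distant sets}

This section concerns only real vector spaces. The first lemma is the form for subspaces of the theorem of Barthe and Forster; see~\cite{BCCT08,DH16}. We prove the case that we need.

\begin{lemma}\label{isotropic}
Let $(Z_X)_{X \in \cX}$ be a finite family of subspaces of a real vector space $Z$ of dimension $s \ge 1$, and let $\kappa = \frac1s\sum_X \dim Z_X$. Suppose that $\sum_X \dim(Z' \cap Z_X) < \kappa \dim Z'$ for every proper nonzero subspace $Z'$ of $Z$. Then $Z$ has an inner product for which the orthogonal projections $P_X$ onto the $Z_X$ satisfy $\sum_X P_X = \kappa I$.
\end{lemma}
\begin{proof}
We may assume that $Z = \bR^s$ and that each $Z_X$ is nonzero. Let the columns of $B_X$ form a basis of $Z_X$. For a positive definite matrix $\Gamma$ of determinant one, let $\Phi(\Gamma) = \sum_X \ln\det(B_X^T\Gamma B_X)$. We first show that $\Phi$ attains a minimum.

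Consider a sequence of such matrices $\Gamma$ whose eigenvalues $\gamma_1 \ge \dotsb \ge \gamma_s$ satisfy $\gamma_1/\gamma_s \to \infty$. Passing to a subsequence, we may assume that their orthonormal eigenbases converge to a basis $e_1,\dotsc,e_s$. Let $Z^i$ be the span of $e_{i+1},\dotsc,e_s$. Write $B_X$ in the limiting basis, and let $I_X \subseteq [s]$ index its lexicographically first basis of rows, so that $|I_X \cap [i]| = \dim Z_X - \dim(Z^i \cap Z_X)$. The Cauchy--Binet formula and summation by parts give
\begin{align*}
\Phi(\Gamma) &\ge \sum_X\sum_{i \in I_X}\ln\gamma_i - O(1)\\
&= \sum_{i=1}^{s-1}\Big(\kappa\dim Z^i - \sum_X \dim(Z^i \cap Z_X)\Big)\ln\frac{\gamma_i}{\gamma_{i+1}} - O(1).
\end{align*}
Each coefficient in the last sum is positive, so $\Phi(\Gamma)\to\infty$. Hence the sublevel sets of $\Phi$ are compact.

Take the inner product given by a minimiser. The derivative of $\Phi$ in the direction of a traceless self-adjoint operator $\Delta$ is $\tr(\Delta\sum_X P_X)$. This vanishes for all such $\Delta$, so $\sum_X P_X$ is scalar, and its trace is $\kappa s$.
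\end{proof}

The next lemma is where the constant in Theorem~\ref{distant} arises. Its conclusion is a \emph{subspace design} property in the sense of Guruswami and Xing~\cite{GX13}.

\begin{lemma}\label{design}
Let $\cX$ be a distant family of $k$-subsets of $[n]$. Let $\pi_1,\dotsc,\pi_n$ be linear maps defined on a real vector space $\cV$ such that
\begin{equation}\label{expansion}
\sum_{j=1}^n \dim \pi_j(Z) > (k-2)\dim Z
\end{equation}
for every nonzero finite-dimensional subspace $Z$ of $\cV$. For $X \in \cX$, let $R_X = \bigcap_{j \notin X}\ker\pi_j$. Then every such $Z$ satisfies
\[
\sum_{X \in \cX}\dim(Z \cap R_X) \le \max(1,\, 2\dim Z-2).
\]
\end{lemma}
\begin{proof}
If $X \ne Y$, then at most $k-4$ of the $\pi_j$ are nonzero on $R_X \cap R_Y$, so $R_X\cap R_Y = 0$ by~\eqref{expansion}. This settles the case $\dim Z = 1$.

Let $Z$ be a counterexample of least dimension $s$, so $s \ge 2$. Write $Z_X = Z \cap R_X$ and $m = \sum_X \dim Z_X$, and let $\kappa = m/s$. We have $m \ge 2s-1$. For a proper subspace $Z'$ of dimension $s' \ge 1$, minimality gives
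\[
\tfrac{1}{s'}\textstyle\sum_X \dim(Z' \cap Z_X) \le \max\big(1, 2-\tfrac{2}{s'}\big) < 2 - \tfrac1s \le \kappa.
\]
By Lemma~\ref{isotropic}, we can choose an inner product on $Z$ with $\sum_X P_X = \kappa I$. For $j \in [n]$, let
\[
H_j = \frac1\kappa\sum_{X \ni j}P_X, \qquad\text{so that}\qquad I - H_j = \frac1\kappa\sum_{X \not\ni j}P_X.
\]
The eigenvalues of $H_j$ lie in $[0,1]$. The image of $I-H_j$ is contained in $\ker\pi_j$, so at least $\dim\pi_j(Z)$ of these eigenvalues are equal to $1$, and hence $\tr H_j^3 \ge \dim \pi_j(Z)$. Also $\sum_j \tr H_j = km/\kappa = ks$. By~\eqref{expansion}, therefore,
\begin{equation}\label{budget}
\sum_j \tr\big(H_j(I-H_j)\big) + \sum_j \tr\big(H_j^2(I-H_j)\big) = \sum_j \tr(H_j - H_j^3) \le 2s-1.
\end{equation}
Write $\sigma_1$ and $\sigma_2$ for the two sums on the left. Both are nonnegative.

\begin{claim}
$m = 2s-1$ and $\sigma_1 \ge m - \frac1m$.
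\end{claim}
\begin{proof}[Proof of claim:]
Each $\tr(P_XP_Y)$ is nonnegative, and the sum of these traces over ordered pairs with $X \ne Y$ is $\kappa^2s - m$. As $\cX$ is distant,
\[
\sigma_1 = \frac{1}{\kappa^2}\sum_{X \ne Y}|X-Y|\tr(P_XP_Y) \ge \frac{4(\kappa^2s-m)}{\kappa^2} = 4s\Big(1-\frac1\kappa\Big).
\]
If $m \ge 2s$, then $\sigma_1 \ge 2s$, contrary to~\eqref{budget}. So $m=2s-1$, and the right-hand side is $4s(s-1)/m = m - \frac1m$.
\end{proof}

\begin{claim}
$\sigma_2 > \frac1m$.
\end{claim}
\begin{proof}[Proof of claim:]
Choose an orthonormal basis $O_X$ of each $Z_X$, so that
\[
\sigma_2 = \frac1\kappa\sum_X\sum_{v \in O_X}\sum_{j \notin X}\|H_jv\|^2.
\]
Fix $X$ and $v \in O_X$. For each $j$ we have
\[
\|H_jv\|^2 \ge \langle H_jv,v\rangle^2 \ge \frac{1}{\kappa^2}\sum_{Y \ni j}\|P_Yv\|^4.
\]
The numbers $\|P_Yv\|^2$ with $Y \ne X$ sum to $\kappa-1$, and at most $m-1$ of them are nonzero. Since $\cX$ is distant, the Cauchy--Schwarz inequality gives
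\[
\sum_{j \notin X}\|H_jv\|^2 \ge \frac{4}{\kappa^2}\sum_{Y \ne X}\|P_Yv\|^4 \ge \frac{4(\kappa-1)^2}{\kappa^2(m-1)}.
\]
There are $m$ choices of the pair $(X,v)$. Using $m = 2s-1$ and $s \ge 2$, we obtain
\[
\sigma_2 \ge \frac{4m(\kappa-1)^2}{\kappa^3(m-1)} = \frac{2s(s-1)}{m^2} > \frac1m. \qedhere
\]
\end{proof}

The two claims give $\sigma_1+\sigma_2 > m = 2s-1$, which contradicts~\eqref{budget}.
\end{proof}

\section{Representing matroids with distant nonbases}

We write $A[X]$ for the submatrix of $A$ formed by the columns in $X$. Matroids of rank or corank at most one are representable over $\bR$, so Theorem~\ref{distant} is a consequence of the following.

\begin{theorem}\label{matrix}
Let $2 \le r \le n-2$, and let $\cX$ be a distant family of $r$-subsets of $[n]$. There is an $r \times n$ matrix $A$ over a skew field such that, for each $r$-subset $X$ of $[n]$, the matrix $A[X]$ is singular if and only if $X \in \cX$.
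\end{theorem}
\begin{proof}
Let $G$ be an $(r+2)\times n$ matrix of distinct variables, and let $D_1$ be the free field on these variables. Divide the rows of $G$ into consecutive blocks $G_1$, $G_2$ and $G_3$ of sizes $2$, $2$ and $r-2$. Let $V$ be the $r \times n$ matrix formed by $G_2$ and $G_3$, and let $J$ consist of the first two columns of the $r\times r$ identity matrix. Every square submatrix of $G$ is invertible, so for each $r$-set $X \subseteq [n]$ we can define the $2\times2$ matrix
\[
S_X = G_1[X]\,V[X]^{-1}J.
\]

For the moment, let $D$ be any skew field containing $D_1$. For each $r$-set $X$, put
\begin{align*}
L_X &= \{\lambda \in D^{1\times(r+2)} : (\lambda G)_j = 0 \text{ for all } j \in X\},\\
R_X &= \{c \in D^n : G_3c = 0 \text{ and } c_j = 0 \text{ for all } j \notin X\}.
\end{align*}
Both spaces have dimension two over $D$. Indeed, $L_X$ consists of the rows
\[
\lambda_X(w) = \big(w,\, -wG_1[X]V[X]^{-1}\big), \qquad w \in D^{1\times2},
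\]
and $R_X$ consists of the columns $c_X(v)$, for $v \in D^2$, that agree with $V[X]^{-1}Jv$ on $X$ and are zero elsewhere. Since $G_2c_X(v) = v$ and $G_1c_X(v) = S_Xv$, we have
\begin{equation}\label{graph}
G_1c = S_XG_2c \qquad\text{for all } c \in R_X.
\end{equation}

Let $\Omega = D^{1\times(r+2)}\otimes D^n$. This is a $D$-bimodule, with $D$ acting on the left of the first factor and on the right of the second. By (D1), there is a derivation $\partial\colon D_1 \to \Omega$ with $\partial G_{ij} = e_i \otimes e_j$, where $e_i$ and $e_j$ are standard basis vectors. The rule $\partial(B^{-1}) = -B^{-1}(\partial B)B^{-1}$ gives
\begin{equation}\label{derivative}
w(\partial S_X)v = \lambda_X(w)(\partial G)c_X(v) = \lambda_X(w)\otimes c_X(v)
\end{equation}
for all $w \in D^{1\times2}$ and $v \in D^2$.

\begin{claim}\label{ranktwo}
Distinct members $Y$ and $Y'$ of $\cX$ satisfy $R_Y \cap R_{Y'} = 0$. Moreover, if the ranks of the tensors $T_Y \in L_Y\otimes R_Y$ $(Y \in \cX)$ sum to at least two, then $\sum_Y T_Y$ has rank at least two.
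\end{claim}
\begin{proof}[Proof of claim:]
We check that Lemma~\ref{design} applies to both $(R_Y)_{Y \in \cX}$ and $(L_Y)_{Y \in \cX}$.

First take $\cV = \{c \in D^n : G_3c=0\}$ and $\pi_j(c) = c_j$. Let $Z \subseteq \cV$ have dimension $s \ge 1$, and let $\Xi = \sum_j\pi_j(Z)$. Each $c \in Z$ and each row $i$ of $G_3$ give a relation $\sum_j G_{ij}c_j=0$ with coefficients in $\Xi$. Different rows involve different variables, so these relations span a space of dimension $(r-2)s$. Lemma~\ref{relations} gives
\[
\textstyle (r-2)s < \dim \Xi \le \sum_j\dim\pi_j(Z),
\]
which is~\eqref{expansion} with $k=r$.

Next take $\cV = D^{1\times(r+2)}$ and $\pi_j(\lambda) = (\lambda G)_j$. Let $Z \subseteq \cV$ have dimension $s\ge1$, and let $\Xi$ be spanned by the spaces $\pi_j(Z)$ and the coordinates of the vectors in $Z$. Each $\lambda \in Z$ and each $j \in [n]$ give a relation $-\pi_j(\lambda) + \sum_i\lambda_iG_{ij} = 0$. Different columns involve different variables, so these relations span a space of dimension $ns$. Lemma~\ref{relations} gives
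\[
\textstyle ns < \dim\Xi \le (r+2)s + \sum_j\dim\pi_j(Z),
\]
which is~\eqref{expansion} with $k=n-r$. The complements of the members of $\cX$ form a distant family, and the subspaces that Lemma~\ref{design} associates with them are the $L_Y$.

The first assertion of the claim is now the one-dimensional case of Lemma~\ref{design}. For the second, take $t$, $Z'$ and $Z$ as in Lemma~\ref{tensors}. Since $t \ge 2$, Lemma~\ref{design} gives $t \le 2\dim Z'-2$ and $t \le 2\dim Z-2$. Thus $\dim Z' + \dim Z - t \ge 2$.
\end{proof}

\begin{claim}\label{free}
The $4|\cX|$ entries of the matrices $S_Y$ $(Y \in \cX)$ are free.
\end{claim}
\begin{proof}[Proof of claim:]
Take $D = D_1$. By~\eqref{derivative}, the four entries of $\partial S_Y$ freely generate the bimodule $L_Y \otimes R_Y$. By Claim~\ref{ranktwo}, the sum of these bimodules is direct. So Lemma~\ref{jacobian} applies.
\end{proof}

Let $D_0 \subseteq D_1$ be the free field generated by the entries in Claim~\ref{free}. By Lemma~\ref{transversal}, there are a skew field $D_2$ containing $D_0$ and a $2\times2$ matrix $U$ over $D_2$ such that $S_Y - U$ has rank one for each $Y \in \cX$. From now on, let $D$ be the field coproduct of $D_1$ and $D_2$ over $D_0$. Define
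\[
A = \begin{pmatrix} G_1 - UG_2\\ G_3\end{pmatrix}.
\]
By~\eqref{graph}, a vector $c$ supported on an $r$-set $X$ satisfies $Ac=0$ if and only if $c = c_X(v)$ for some $v$ with $(S_X-U)v=0$. Hence $A[X]$ is singular exactly when $S_X-U$ is. This is the case for all $X \in \cX$, and it remains to consider the other sets.

\begin{claim}
If $X$ is an $r$-set not in $\cX$, then $S_X-U$ is invertible.
\end{claim}
\begin{proof}[Proof of claim:]
Let $\cN$ be the sub-bimodule $\sum_{Y \in \cX}L_Y\otimes R_Y$ of $\Omega$. Claim~\ref{ranktwo} implies the following.
\begin{itemize}
\item[$(*)$] If $\lambda$ and $c$ are nonzero and $\lambda\otimes c \in \cN$, then there is a unique $Y \in \cX$ with $c \in R_Y$, and this $Y$ also satisfies $\lambda \in L_Y$.
\end{itemize}
Let $\bar\partial\colon D_1 \to \Omega/\cN$ be the derivation induced by $\partial$. By~\eqref{derivative}, it vanishes on the entries of $S_Y$ for all $Y \in \cX$. Its kernel is a skew subfield, so it vanishes on $D_0$. By (D2), we can extend $\bar\partial$ to a derivation of $D$ that vanishes on $D_2$.

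Suppose that $S_X-U$ is singular, and choose nonzero $w$ and $v$ with $w(S_X-U)=0$ and $(S_X-U)v=0$. Applying $\bar\partial$ to the latter equation and multiplying by $w$ gives $w(\bar\partial S_X)v=0$. By~\eqref{derivative} and $(*)$, the vector $c = c_X(v)$ lies in $R_Y$ for some $Y \in \cX$. Now~\eqref{graph} gives
\[
S_Yv = G_1c = S_Xv = Uv.
\]
The matrix $S_Y-U$ has rank one and has entries in $D_2$. After multiplying $v$ and $c$ on the right by a nonzero scalar, we may therefore assume that $v$ has entries in $D_2$, so that $\bar\partial v = 0$.

Applying $\bar\partial$ to $(S_X-U)v=0$ once more, we now get $(\bar\partial S_X)v=0$. By~\eqref{derivative}, this means that $\lambda\otimes c \in \cN$ for every $\lambda \in L_X$, and so $L_X \subseteq L_Y$ by $(*)$. Thus the rows in $L_X$ annihilate $G[X\cup Y]$. Since $X \ne Y$, this matrix has rank at least $r+1$, so its left kernel has dimension at most one over $D$. But $L_X$ has dimension two over $D$, a contradiction.
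\end{proof}

The matrix $A$ therefore has the required property.
\end{proof}

\section{Counting skew-linear matroids}

Large distant families are supplied by a colouring of the kind introduced by Graham and Sloane~\cite{GS80}.

\begin{lemma}\label{colouring}
If $q \ge n$ is prime, then $\binom{[n]}{r}$ can be partitioned into at most $q^3$ distant families.
\end{lemma}
\begin{proof}
Identify $[n]$ with a subset of $\bF_q$, and colour each $r$-set $X$ by the residue of $\prod_{x \in X}(1+xt)$ in $\bF_q[t]/(t^4)$. The constant term is $1$, so at most $q^3$ colours occur.

Suppose that $X$ and $Y$ have the same colour and that $|X-Y| \le 3$. Each factor $1+xt$ is a unit, so the products over $X-Y$ and over $Y-X$ agree modulo $t^4$. Both have degree at most three, so they are equal. The equicardinal sets $X-Y$ and $Y-X$ then have the same elementary symmetric functions, so they coincide. As they are disjoint, $X=Y$.
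\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Up to isomorphism, countably many matroids satisfy the hypothesis of Theorem~\ref{distant}, and we have represented each over a skew field with $\bR$ in its centre. Form successive field coproducts of these skew fields over $\bR$, and let $\bD$ be the union of the resulting chain. All of these matroids are representable over $\bD$.

Let $q$ be the least prime with $q \ge n$, so $q = (1+o(1))n$. By Lemma~\ref{colouring}, there is a distant family of $r$-subsets of $[n]$ with at least $q^{-3}\binom nr$ members. Each of its subfamilies is distant, and so is the set of circuit-hyperplanes of a rank-$r$ sparse paving matroid representable over $\bD$. Distinct subfamilies give distinct matroids.
\end{proof}

Applying the same colouring to the circuit-hyperplanes of a given matroid yields a statement about all sparse paving matroids.

\begin{corollary}
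The bases of any sparse paving matroid on $[n]$ are the common bases of at most $(1+o(1))n^3$ matroids on $[n]$ that are representable over $\bD$.
\end{corollary}

For $r=\lfloor n/2\rfloor$, the power of $n$ in Theorem~\ref{main} is the best that distant families can give. Each $(r-3)$-set lies in at most one member of such a family, so there are at most $\binom nr/\binom{n-r+3}{3}$ members. We do not know whether Theorem~\ref{distant} holds with $r-3$ in place of $r-4$. If it does, then $n^3$ can be replaced by $n^2$ in Theorem~\ref{main}, and for $r=\lfloor n/2\rfloor$ the exponent would be within a logarithmic factor of the one obtained for Ingleton matroids in~\cite{NvdP18}. Our proof also leaves positive characteristic open, since Lemma~\ref{design} relies on a real inner product.

\end{document}
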